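\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[plain]{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}[section]
\newenvironment{proofclaim}{\par\noindent{\it Proof of claim}. }{\hfill$\lozenge$\par\addvspace{6pt plus 6pt}}

\newcommand{\dic}{\vec{\chi}}
\newcommand{\bid}[1]{\overset{\text{\tiny$\leftrightarrow$}}{#1}}
\newcommand{\bic}{\bid{\omega}}
\newcommand{\delmin}{\Delta_{\min}}
\newcommand{\deltil}{\tilde{\Delta}}
\newcommand{\delplus}{\Delta^+}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\hat}{\widehat}
\renewcommand{\phi}{\varphi}
\let\leq\leqslant
\let\geq\geqslant

\title{The directed Borodin--Kostochka conjectures are equivalent\\ to the undirected one}
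\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Borodin--Kostochka conjecture asserts that, for $\Delta\geq 9$, a clique of size $\Delta$ is the only reason for a graph of maximum degree $\Delta$ to need $\Delta$ colours. Harutyunyan, Kawarabayashi, Picasarri-Arrieta and Puig i Surroca proposed two extensions to the dichromatic number of digraphs. One bounds the geometric mean of the in- and out-degree of each vertex, and the other bounds the out-degree alone. They proved both for sufficiently large $\Delta$.

We show that, for every $\Delta\geq 9$, each of the two directed conjectures is equivalent to the undirected one. More precisely, any digraph violating one of them can be turned into a graph violating the Borodin--Kostochka conjecture, with the same $\Delta$ and no more vertices. We obtain the same equivalence for a third version, which bounds the smaller of the two degrees of each vertex.

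Hence all these statements, for all $\Delta\geq 9$, reduce to the single question of whether every $K_9$-free graph of maximum degree $9$ is $8$-colourable. Combined with a recent theorem of Chen on graphs, our result also shows that they hold for $\Delta\geq 750$. The reduction is elementary and uses no probabilistic argument.
\end{abstract}

\section{Introduction}

By Brooks' Theorem~\cite{brooks}, a graph $G$ with maximum degree $\Delta(G)\geq 3$ has chromatic number $\chi(G)\leq\Delta(G)$, unless its clique number $\omega(G)$ equals $\Delta(G)+1$. Borodin and Kostochka predicted in 1977 that cliques remain the only obstacle when one more colour is removed.

\begin{conjecture}[{\sc Borodin--Kostochka}~\cite{bk}]\label{conj:bk}
Let $\Delta\geq 9$. If a graph $G$ has $\Delta(G)=\Delta$ and $\omega(G)\leq\Delta-1$, then $\chi(G)\leq\Delta-1$.
\end{conjecture}

Reed~\cite{reed} proved this for $\Delta\geq 10^{14}$. The threshold has since been lowered to $3\cdot 10^9$ by Dvo\v{r}\'ak, Kang and Mik\v{s}an\'ik~\cite{dkm}, to $5.3\cdot 10^6$ by Liu, Sun, Wang and Zeng~\cite{lswz}, and to $750$ by Chen.

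\begin{theorem}[\cite{chen}]\label{thm:chen}
Conjecture~\ref{conj:bk} holds for every $\Delta\geq 750$.
\end{theorem}

\subsection*{The directed conjectures}

A \textbf{$k$-dicolouring} of a digraph $D$ assigns one of $k$ colours to each vertex so that no directed cycle is monochromatic. The least possible $k$ is the \textbf{dichromatic number} $\dic(D)$, a parameter going back to Erd\H{o}s and Neumann-Lara~\cite{neumannlara}. A \textbf{digon} consists of two opposite arcs, and a \textbf{biclique} is a set of vertices any two of which are joined by a digon. We write $\bic(D)$ for the largest size of a biclique. Replacing the edges of a graph by digons gives a \textbf{symmetric} digraph, on which $\dic$ and $\bic$ agree with $\chi$ and $\omega$. Each of the following parameters then agrees with the maximum degree:
\[
\delplus(D)=\max_{v} d^+(v),\qquad
\deltil(D)=\max_{v}\sqrt{d^+(v)\,d^-(v)},\qquad
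\delmin(D)=\max_{v}\min\big(d^+(v),d^-(v)\big).
\]

Brooks' Theorem was extended to digraphs by Mohar~\cite{mohar}. The corresponding question for Conjecture~\ref{conj:bk} was taken up by Harutyunyan, Kawarabayashi, Picasarri-Arrieta and Puig i Surroca~\cite{hkpp}. Besides the complete digraph $\bid{K}_\Delta$, they found a second obstacle. It is the digraph $\vec{C}_3\boxplus\bid{K}_{\Delta-2}$, obtained by joining each vertex of a directed triangle by digons to a biclique of size $\Delta-2$. We call these two digraphs \textbf{$\Delta$-exceptional}. Both have dichromatic number $\Delta$, and it is conjectured in~\cite{hkpp} that no further obstacle exists.

\begin{conjecture}[\cite{hkpp}]\label{conj:plus}
Let $\Delta\geq 9$. If $\delplus(D)\leq\Delta$ and $D$ has no $\Delta$-exceptional subdigraph, then $\dic(D)\leq\Delta-1$.
\end{conjecture}

\begin{conjecture}[\cite{hkpp}]\label{conj:tilde}
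Let $\Delta\geq 9$. If $\deltil(D)\leq\Delta$ and $D$ has no $\Delta$-exceptional subdigraph, then $\dic(D)\leq\Delta-1$.
\end{conjecture}

Both conjectures are established in~\cite{hkpp} for $\Delta$ above an unspecified constant. Conjecture~\ref{conj:tilde} is treated first, by carrying Reed's method over to digraphs with a directed dense decomposition and a random colouring. Conjecture~\ref{conj:plus} is then deduced by a structural argument that needs $\Delta\geq 556$.

Each of the two conjectures contains Conjecture~\ref{conj:bk} as its symmetric case. Our main results give the converse, over the whole conjectured range of $\Delta$. Let us call a graph $G$ a \textbf{$\Delta$-counterexample} if $\Delta(G)=\Delta$, $\omega(G)\leq\Delta-1$ and $\chi(G)\geq\Delta$.

\begin{theorem}\label{thm:plus}
Let $\Delta\geq 9$, and let $D$ be a digraph with $\delplus(D)\leq\Delta$ and no $\Delta$-exceptional subdigraph. If $\dic(D)\geq\Delta$, then there is a $\Delta$-counterexample with at most $|V(D)|$ vertices.
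\end{theorem}

\begin{theorem}\label{thm:tilde}
Let $\Delta\geq 9$, and let $D$ be a digraph with $\deltil(D)\leq\Delta$ and no $\Delta$-exceptional subdigraph. If $\dic(D)\geq\Delta$, then there is a $\Delta$-counterexample with at most $|V(D)|$ vertices.
\end{theorem}

We now sketch the proofs. An arc is \textbf{simple} if it is not part of a digon. For Theorem~\ref{thm:plus}, we remove the simple arcs a few at a time, without making the digraph $(\Delta-1)$-dicolourable. The basic step is taken from the proof of Conjecture~\ref{conj:plus} for large $\Delta$ in~\cite{hkpp}. It deletes the simple arcs leaving a vertex $v$ and turns those entering $v$ into digons. This step fails when it creates an exceptional subdigraph, and the main case is that of a biclique $K$ of size $\Delta-1$ inside $N^-(v)$.

Our new step makes use of this biclique. Let $uv$ be a simple arc with $u\in K$. After a small modification, $K\setminus\{u\}$ forces $u$ and $v$ to receive the same colour. The pair then behaves like one vertex with room for four digons to the rest of the digraph, and we may distribute these digons between $u$ and $v$ as we please. A short counting argument, similar to the discharging in~\cite{hkpp}, finds a pair for which four digons are enough. The process therefore ends with a symmetric digraph. Theorem~\ref{thm:tilde} is then derived from Theorem~\ref{thm:plus}, which reverses the order of deduction in~\cite{hkpp}.

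\subsection*{Consequences}

For $\delmin$, the list of obstacles is longer. Following~\cite{hkpp}, a \textbf{$\Delta$-obstruction} is a digraph whose vertex set splits into two possibly empty parts $A$ and $B$, with all arcs from $A$ to $B$ present, such that either
\begin{itemize}
\item $|A|+|B|=\Delta$ and both parts are bicliques, or
\item $|A|+|B|=\Delta+1$, one part is a biclique, and the other induces $\vec{C}_3\boxplus\bid{K}_p$ for some $p\geq 0$.
\end{itemize}

\begin{corollary}\label{cor:equiv}
For each fixed integer $\Delta\geq 9$, the following statements are equivalent.
\begin{enumerate}[label=\rm(\roman*)]
\item Conjecture~\ref{conj:bk} holds for $\Delta$.\label{it:bk}
\item Conjecture~\ref{conj:plus} holds for $\Delta$.\label{it:plus}
\item Conjecture~\ref{conj:tilde} holds for $\Delta$.\label{it:tilde}
\item Every digraph $D$ with $\delmin(D)\leq\Delta\leq\dic(D)$ contains a $\Delta$-obstruction.\label{it:min}
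\end{enumerate}
\end{corollary}

In particular, the three directed generalisations of Reed's theorem in~\cite{hkpp} are consequences of Reed's theorem itself. Moreover, any improvement of the threshold for graphs passes to digraphs without loss.

\begin{corollary}\label{cor:consequences}
Statements~\ref{it:plus}--\ref{it:min} hold for every $\Delta\geq 750$. Each of them holds for all $\Delta\geq 9$ if and only if every $K_9$-free graph of maximum degree $9$ is $8$-colourable.
\end{corollary}

We do not prove Conjecture~\ref{conj:bk}, so for $9\leq\Delta\leq 749$ we obtain an equivalence and not a proof of the directed conjectures. We also leave open whether the directed form of Reed's $\omega$, $\Delta$, $\chi$ conjecture, posed in~\cite{kp}, reduces to graphs in the same way.

\paragraph{Organisation of the paper.}
Section~\ref{sec:prelim} fixes the notation and gives two simple lemmas. Theorem~\ref{thm:plus} is proved in Section~\ref{sec:plus} and Theorem~\ref{thm:tilde} in Section~\ref{sec:tilde}. The two corollaries are derived in Section~\ref{sec:min}.

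\section{Preliminaries}\label{sec:prelim}

\subsection{General notation on digraphs}

All digraphs are finite and have neither loops nor parallel arcs. We write $N^+(v)$ and $N^-(v)$ for the sets of out- and in-neighbours of $v$, and $d^+(v)$ and $d^-(v)$ for their sizes. If $uv$ is a simple arc, then $u$ is a \textbf{simple in-neighbour} of $v$, and $v$ is a \textbf{simple out-neighbour} of $u$. A vertex \textbf{dominates} a set if it has an arc to each vertex of that set. A set of vertices is \textbf{acyclic} if it induces a digraph with no directed cycle. Thus two vertices form an acyclic set exactly when they are not joined by a digon.

Throughout the proofs, $\Delta\geq 9$ is fixed and
\[
k=\Delta-1\geq 8
\]
is the number of colours. We shorten ``$\Delta$-exceptional'' to ``exceptional'', so the exceptional digraphs are $\bid{K}_{k+1}$ and $\vec{C}_3\boxplus\bid{K}_{k-1}$. An \textbf{exceptional set} of a digraph is a set of vertices inducing one of these two digraphs. In the second case, the three vertices of $\vec{C}_3$ form its \textbf{triangle}.

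Adding an arc to $\vec{C}_3\boxplus\bid{K}_{k-1}$ creates a biclique of size $k+1$. Hence a digraph has an exceptional subdigraph if and only if it has an exceptional set. We will use the following facts about an exceptional set $O$ without further comment.
\begin{itemize}
\item Every vertex of $O$ has at least $k$ out-neighbours in $O$.
\item A vertex of $O$ that is not on the triangle is joined by digons to all other vertices of $O$.
\item A biclique contains at most one vertex of the triangle.
\item Reversing all arcs inside $O$ leaves it exceptional.
\end{itemize}

\subsection{Extending partial dicolourings}

A \textbf{partial $k$-dicolouring} is a $k$-dicolouring of an induced subdigraph.

\begin{lemma}\label{lem:extend}
Let $\phi$ be a partial $k$-dicolouring of $D$, and let $P$ be an acyclic set of uncoloured vertices. Suppose that fewer than $k$ colours appear on the out-neighbours of the vertices of $P$, or that fewer than $k$ colours appear on their in-neighbours. Then $\phi$ extends to a partial $k$-dicolouring in which $P$ is monochromatic.
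\end{lemma}
\begin{proof}
Give $P$ a colour that is missing from the relevant set of neighbours. A new monochromatic cycle would meet $P$ without being contained in it, and so would both enter and leave $P$. This is impossible by the choice of the colour.
\end{proof}

When we say that we \textbf{colour} a vertex or an acyclic set, we mean that we apply Lemma~\ref{lem:extend} to it.

The \textbf{saving} of an uncoloured vertex $x$ is $d^+(x)$ minus the number of colours on $N^+(x)$. Each uncoloured out-neighbour contributes $1$ to the saving, a monochromatic set of $p$ out-neighbours contributes at least $p-1$, and the contributions of disjoint sets add up. If $d^+(x)\leq k+1$ and $x$ has saving at least $2$, then $x$ can be coloured.

Lemma~\ref{lem:extend} also gives the usual degree bound. If $D$ is not $k$-dicolourable but $D-x$ is, then $d^+(x)\geq k$ and $d^-(x)\geq k$.

\subsection{Folding a digraph}

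The following construction is due to Picasarri-Arrieta~\cite{picasarri} and to Kawarabayashi and Picasarri-Arrieta~\cite{kp}. Given a partition $(A,B)$ of $V(D)$, the \textbf{fold} of $D$ along $(A,B)$ is the digraph $\hat{D}$ on $V(D)$ defined by
\[
N^+_{\hat{D}}(a)=N^+_D(a)\quad\text{for } a\in A,
\qquad\qquad
N^+_{\hat{D}}(b)=N^-_D(b)\quad\text{for } b\in B.
\]
So $D[A]$ is kept and $D[B]$ is reversed. Two vertices $a\in A$ and $b\in B$ are joined by a digon of $\hat{D}$ if $ab$ is an arc of $D$, and are non-adjacent in $\hat{D}$ otherwise.

\begin{lemma}[\cite{picasarri,kp}]\label{lem:fold}
Let $\hat{D}$ be the fold of $D$ along $(A,B)$.
\begin{enumerate}[label=\rm(\alph*)]
\item If $d^+_D\leq k+1$ on $A$ and $d^-_D\leq k+1$ on $B$, then $\delplus(\hat{D})\leq k+1$.\label{fold:a}
\item Every dicolouring of $\hat{D}$ is a dicolouring of $D$.\label{fold:b}
\item If $O$ is an exceptional set of $\hat{D}$, then $D$ has all arcs from $O\cap A$ to $O\cap B$, and the triangle of $O$, if there is one, lies in $A$ or in $B$.\label{fold:c}
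\end{enumerate}
\end{lemma}
\begin{proof}
Part~\ref{fold:a} is immediate. For~\ref{fold:b}, a directed cycle of $D$ inside $A$ or inside $B$ is, up to reversal, a directed cycle of $\hat{D}$. Any other directed cycle of $D$ has an arc from $A$ to $B$, and the ends of this arc are joined by a digon of $\hat{D}$. For~\ref{fold:c}, any two vertices of $O$ are adjacent in $\hat{D}$, and $\hat{D}$ has no simple arc between $A$ and $B$.
\end{proof}

\section{Proof of Theorem~\ref{thm:plus}}\label{sec:plus}

Call a digraph \textbf{bad} if it has maximum out-degree at most $k+1$, has no exceptional set, and is not $k$-dicolourable. Suppose that a bad digraph exists. Choose a bad digraph $D$ with the fewest vertices and, subject to this, with the fewest simple arcs.

We will prove that $D$ is symmetric. This implies the theorem. Indeed, $D$ then corresponds to a graph $G$ with $\Delta(G)\leq\Delta$, $\omega(G)\leq\Delta-1$ and $\chi(G)\geq\Delta$, and Brooks' Theorem gives $\Delta(G)=\Delta$.

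Assume for a contradiction that the set $S$ of vertices incident with a simple arc is non-empty. By the choice of $D$, every proper induced subdigraph of $D$ is $k$-dicolourable. Hence all in- and out-degrees are at least $k$.

\subsection{Finding a suitable arc}

\begin{claim}\label{cl:Q}
Let $v\in S$ satisfy $d^-(v)\leq k+1$. Then $N^-(v)$ contains a set $Q_v$ that is a biclique of size $k$ or induces $\vec{C}_3\boxplus\bid{K}_{k-2}$. Moreover, $v$ has a simple in-neighbour in $Q_v$.
\end{claim}
\begin{proofclaim}
Form $D'$ from $D$ by deleting the simple arcs leaving $v$ and completing the simple arcs entering $v$ to digons. The out-degree of $v$ becomes $d^-_D(v)\leq k+1$, and the other out-degrees do not change. In a dicolouring of $D'$, no vertex of $N^-_D(v)$ has the colour of $v$. Since $D'-v=D-v$, such a colouring is a dicolouring of $D$. Hence $D'$ is not $k$-dicolourable.

As $D'$ has fewer simple arcs than $D$, it is not bad, and so it has an exceptional set $O$. This set contains $v$. The vertex $v$ is not on the triangle of $O$, because it is incident with no simple arc of $D'$. Thus $Q_v=O\setminus\{v\}$ has the required form. If $v$ were joined to all of $Q_v$ by digons of $D$, then $O$ would be exceptional in $D$.
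\end{proofclaim}

We fix one such set $Q_v$ for each vertex $v$ to which Claim~\ref{cl:Q} applies.

\begin{claim}\label{cl:choice}
There is a vertex $v\in S$ with $d^-(v)\leq k+1$ such that every simple in-neighbour $u\in Q_v$ of $v$ satisfies
\[
d^-(u)+d^-(v)\leq 2k+3 .
\]
\end{claim}
\begin{proofclaim}
Suppose not. Then each $v\in S$ with $d^-(v)\leq k+1$ has a simple in-neighbour $f(v)\in Q_v$ with $d^-(f(v))\geq 2k+4-d^-(v)$.

Let $g(x)=d^-(x)-d^+(x)$. The function $g$ sums to zero over $V(D)$ and vanishes outside $S$, so some $v\in S$ has $g(v)\leq 0$. For this vertex we have $d^-(v)\leq k+1$, and hence $d^-(f(v))\geq k+3$ and $g(f(v))>0$. It follows that the set $L=\{x: g(x)<0\}$ is non-empty.

Each $v\in L$ lies in $S$ and has $d^-(v)=k$ and $d^+(v)=k+1$. Therefore $g(v)=-1$, the set $Q_v$ is a biclique of size $k$, and $g(f(v))\geq (k+4)-(k+1)=3$. The vertex $f(v)$ is joined by digons to $k-1$ vertices of $Q_v$, so it has at most two simple out-neighbours. Consequently $|f(L)|\geq |L|/2$, and
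\[
0=\sum_{x\in V(D)} g(x)\geq 3|f(L)|-|L|\geq \frac{|L|}{2}>0,
\]
a contradiction.
\end{proofclaim}

From now on, $v$ is a vertex given by Claim~\ref{cl:choice}, and $u\in Q_v$ is a simple in-neighbour of $v$.

\begin{claim}\label{cl:biclique}
The set $Q_v$ is a biclique.
\end{claim}
\begin{proofclaim}
Otherwise $Q_v$ consists of a directed triangle $T$ and a biclique $C$ of size $k-2$. Then $|Q_v|=k+1$, so $N^-(v)=Q_v$ and $d^-(u)\leq k+2$. Let $X=Q_v\cup\{v\}$, and choose two vertices $a,b\in T\setminus\{u\}$. We extend a $k$-dicolouring of $D-X$ to $D$.

The vertex $u$ has at least $k-1$ in-neighbours in $Q_v$, and so at most three outside $X$. The vertex $v$ has no in-neighbour outside $X$. Hence we can colour $\{u,v\}$.

Each of $a$ and $b$ has $k$ out-neighbours in $X$, and so at most one outside $X$. At most three colours now appear on their out-neighbours, and we colour $\{a,b\}$.

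If $T$ still has an uncoloured vertex, then this vertex has at least $k-3\geq 2$ uncoloured out-neighbours in $C$, and we colour it. Finally, each vertex of $C\setminus\{u\}$ dominates the two disjoint monochromatic pairs $\{u,v\}$ and $\{a,b\}$, so it has saving at least $2$. We colour these vertices one by one and obtain a $k$-dicolouring of $D$, a contradiction.
\end{proofclaim}

Write $K=Q_v$ and $W=K\setminus\{u\}$. Thus $W$ is a biclique of size $k-1$, and each of its vertices dominates $\{u,v\}$. If $u'\in K$ is any simple in-neighbour of $v$, then by Claim~\ref{cl:choice} the number of in-neighbours of $u'$ or $v$ outside $K\cup\{v\}$ is at most
\begin{equation}\label{eq:four}
\big(d^-(u')-(k-1)\big)+\big(d^-(v)-k\big)\leq 4 .
\end{equation}

The next claim has a close counterpart in~\cite[Section~5]{hkpp}, whose case distinction we follow.

\begin{claim}\label{cl:not}
No vertex outside $K\cup\{v\}$ is joined by digons to all vertices of $W$.
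\end{claim}
\begin{proofclaim}
Suppose that $t$ is such a vertex, and let $X=K\cup\{v,t\}$. Each of $u$ and $t$ has at most two out-neighbours outside $W$. These two vertices are not joined by a digon, as otherwise $K\cup\{t\}$ would be a biclique of size $k+1$. We extend a $k$-dicolouring of $D-X$ to $D$.

Assume first that $v$ has a simple in-neighbour $u'\in W$. By~\eqref{eq:four}, we can colour $\{u',v\}$. After that, at most five colours appear on the out-neighbours of $u$ and $t$, so we can colour $\{u,t\}$. Each vertex of $W\setminus\{u'\}$ dominates both pairs and thus has saving at least $2$. So these vertices can be coloured.

Assume now that $v$ is joined by digons to all of $W$. Then $\{u,v,t\}$ is acyclic, since a digon or a directed triangle in this set would form an exceptional subdigraph with $W$. Each of $u$, $v$ and $t$ has at most two out-neighbours outside $W$. As $6<k$, we can colour $\{u,v,t\}$. Every vertex of $W$ then has saving at least $2$, and can be coloured.

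In both cases $D$ is $k$-dicolourable, a contradiction.
\end{proofclaim}

\subsection{Removing the arc}

Let $Y$ be the set of in-neighbours of $u$ or $v$ outside $K\cup\{v\}$. By~\eqref{eq:four}, we can partition $Y$ into two sets $Y_u$ and $Y_v$, each of size at most two. A vertex of $Y_v$ need not be adjacent to $v$ in $D$, nor a vertex of $Y_u$ to $u$.

Form $D'$ from $D$ as follows. Delete all arcs incident with $u$ or $v$. Then join $u$ by digons to $W\cup Y_u$, and join $v$ by digons to $W\cup Y_v$. The digraph $D'$ has fewer simple arcs than $D$, so the following claim contradicts the choice of $D$ and completes the proof.

\begin{claim}\label{cl:bad}
The digraph $D'$ is bad.
\end{claim}
\begin{proofclaim}
\emph{Out-degrees.} In $D'$, each of $u$ and $v$ has out-degree at most $(k-1)+2$. The vertices of $W$ keep their out-neighbourhoods. Each vertex of $Y$ loses at least one out-neighbour and gains exactly one. No other vertex gains an out-neighbour. Hence $\delplus(D')\leq k+1$.

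\emph{Dicolourings.} Suppose that $\phi$ is a $k$-dicolouring of $D'$. The biclique $W$ uses $k-1$ colours, so $u$ and $v$ both receive the remaining colour $c$. Each vertex of $Y$ is joined by a digon to $u$ or to $v$, so $c$ does not appear on $W\cup Y$. Now
\[
N^-_D(u)\subseteq W\cup Y
\qquad\text{and}\qquad
N^-_D(v)\subseteq W\cup Y\cup\{u\}.
\]
Therefore no monochromatic directed cycle of $D$ passes through $u$, and consequently none passes through $v$. Since $D-\{u,v\}=D'-\{u,v\}$, the colouring $\phi$ is a $k$-dicolouring of $D$, a contradiction.

\emph{Exceptional sets.} Suppose that $O$ is an exceptional set of $D'$. It is not exceptional in $D$, so it contains some $z\in\{u,v\}$. Then $O\subseteq W\cup Y_z\cup\{z\}$, and hence $|O\cap W|\geq k-2$. Choose $x\in O\cap W$ that is not on the triangle of $O$. This vertex has $k$ out-neighbours in $K\cup\{v\}$, and it also dominates $O\cap Y_z$. Thus $|O\cap Y_z|\leq 1$. As $|O|\geq k+1$, we get $O=W\cup\{z,t\}$ for some $t\in Y_z$, and $O$ is a biclique of $D'$. Then $t$ is joined by digons of $D$ to all of $W$, contrary to Claim~\ref{cl:not}.
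\end{proofclaim}

This proves Theorem~\ref{thm:plus}. \qed

\section{Deriving the analogous result for $\deltil$}\label{sec:tilde}

We now prove Theorem~\ref{thm:tilde}. Let $D$ satisfy its hypotheses. After deleting vertices, we may assume that $D$ is not $k$-dicolourable while all its proper induced subdigraphs are. We will construct a bad digraph on $V(D)$, in the sense of Section~\ref{sec:plus}. The result then follows from Theorem~\ref{thm:plus}.

All in- and out-degrees of $D$ are at least $k$, and $d^+(x)\,d^-(x)\leq (k+1)^2$ for every vertex $x$. Both $k(k+3)$ and $(k+1)(k+2)$ exceed $(k+1)^2$, so we obtain the following.
\begin{equation}\label{eq:degrees}
\text{\it All degrees are at most $k+2$. If one degree of a vertex is $k+2$, then the other is $k$.}
\end{equation}
Let $B$ be the set of vertices of out-degree $k+2$, let $A=V(D)\setminus B$, and let $\hat{D}$ be the fold of $D$ along $(A,B)$. By Lemma~\ref{lem:fold}, $\hat{D}$ has maximum out-degree at most $k+1$ and is not $k$-dicolourable. It may, however, have exceptional sets. We first locate them, and then adjust the fold to avoid them.

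\subsection{Exceptional sets of the fold}

Call $v\in B$ a \textbf{funnel} if $N^-(v)$ is a biclique contained in $A$. For a funnel $v$, we write $K_v=N^-(v)$ and $X_v=K_v\cup\{v\}$. Note that $|K_v|=k$. Since $X_v$ is not a biclique, $v$ has a simple in-neighbour. We fix one, call it $u_v$, and let $W_v=K_v\setminus\{u_v\}$.

\begin{claim}\label{cl:funnel}
Every exceptional set of $\hat{D}$ contains a funnel.
\end{claim}
\begin{proofclaim}
Let $O$ be an exceptional set of $\hat{D}$, and write $O_A=O\cap A$ and $O_B=O\cap B$. By Lemma~\ref{lem:fold}\ref{fold:c}, $D$ has all arcs from $O_A$ to $O_B$. As $O$ is not exceptional in $D$, both sets are non-empty and some arc $uv$ with $u\in O_A$ and $v\in O_B$ is simple in $D$.

Each $b\in O_B$ has exactly $k$ out-neighbours in $\hat{D}$, namely the vertices of $N^-_D(b)$. So they all lie in $O$, and if $O$ has a triangle then $b$ is on it. Using Lemma~\ref{lem:fold}\ref{fold:c} again, we see that $O_A$ is a biclique of $D$, and that either
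\begin{itemize}
\item $O_B$ is a biclique of $D$ and $|O_A|+|O_B|=k+1$, or
\item $O_B$ induces a directed triangle of $D$ and $|O_A|=k-1$.
\end{itemize}
If $O_B=\{v\}$, then $v$ is a funnel. Suppose then that $|O_B|\geq 2$, and let $v'\in O_B$ be an out-neighbour of $v$ in $D$. We extend a $k$-dicolouring of $D-O$ to $D$, which gives a contradiction.

We start by colouring $\{u,v\}$. If $|O_A|\geq 4$, then $u$ has at most $(k+2)-3=k-1$ in-neighbours outside $O$, and $v$ has none. If $|O_A|\leq 3$, then $O_B$ is a biclique of size at least $k-2$. In that case $v$ has at most five out-neighbours outside $O$, and $u$ has at most one. Either way, Lemma~\ref{lem:extend} applies.

Next, each vertex of $O_A\setminus\{u\}$ has out-degree at most $k+1$, and dominates the monochromatic pair $\{u,v\}$ and the uncoloured vertex $v'$. So these vertices can be coloured. Each vertex of $O_B\setminus\{v,v'\}$ has in-degree $k$ and has $v'$ as an uncoloured in-neighbour, so these can be coloured too. Finally, $v'$ has in-degree $k$, and its in-neighbours $u$ and $v$ share a colour. Hence $v'$ can be coloured.
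\end{proofclaim}

\begin{claim}\label{cl:isolated}
If $v$ is a funnel and $t\notin X_v$, then $t$ has at most $k-3$ in-neighbours in $K_v$.
\end{claim}
\begin{proofclaim}
Suppose that $t$ has at least $k-2$ in-neighbours in $K_v$, and let $X=X_v\cup\{t\}$. By~\eqref{eq:degrees}, the number of in-neighbours outside $X$ is at most four for $t$, at most three for each vertex of $K_v$, and zero for $v$. We extend a $k$-dicolouring of $D-X$ to $D$.

Let $F$ be the graph on $X$ whose edges are the pairs not joined by a digon of $D$. Every edge of $F$ meets $\{v,t\}$, and $u_vv$ is an edge of $F$.
\begin{description}
\item[Case 1:] {\it $F$ has two disjoint edges.}

These edges are $xt$ and $x'v$, for distinct $x,x'\in K_v$. At most $3+4<k$ colours appear on the in-neighbours of $x$ and $t$, so we can colour $\{x,t\}$. Then at most four colours appear on the in-neighbours of $x'$ and $v$, and we colour $\{x',v\}$.

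At least $k-4$ uncoloured vertices of $K_v$ have $t$ as an out-neighbour. They dominate both monochromatic pairs, and we leave them for the end. Any other uncoloured vertex of $K_v$ dominates $\{x',v\}$ and has an uncoloured out-neighbour. As $K_v\subseteq A$, every remaining vertex has out-degree at most $k+1$, and it has saving at least $2$ when its turn comes.

\item[Case 2:] {\it $F$ has no two disjoint edges.}

The edges of $F$ form a star or a triangle. They do not form a star, since removing its centre from $X$ would leave a biclique of size $k+1$. So they form a triangle, whose vertices must be $u_v$, $v$ and $t$. Each of these three vertices is joined by digons to all of $W_v$. As $X$ is not exceptional, $\{u_v,v,t\}$ is acyclic. At most $3+0+4<k$ colours appear on its in-neighbours, so we can colour it. Every vertex of $W_v$ then has saving at least $2$, and can be coloured.
\end{description}
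In both cases $D$ is $k$-dicolourable, a contradiction.
\end{proofclaim}

\begin{claim}\label{cl:disjoint}
If $v$ and $v'$ are distinct funnels, then $X_v\cap X_{v'}=\emptyset$.
\end{claim}
\begin{proofclaim}
Funnels lie in $B$, while $K_v$ and $K_{v'}$ lie in $A$. So a common vertex $x$ belongs to $K_v\cap K_{v'}$, and it dominates $(X_v\cup X_{v'})\setminus\{x\}$. Since $d^+(x)\leq k+1$, this forces $K_v=K_{v'}$, which contradicts Claim~\ref{cl:isolated} with $t=v'$.
\end{proofclaim}

\subsection{Adjusting the fold}

We want to move each vertex $u_v$ from $A$ to $B$, so that the arc between $u_v$ and $v$ remains simple after folding. This requires $u_v$ to have in-degree at most $k+1$.

Call a funnel $v$ \textbf{overloaded} if $d^-(u_v)=k+2$. In that case $d^+(u_v)=k$ by~\eqref{eq:degrees}, and so
\begin{equation}\label{eq:overloaded}
N^+(u_v)=W_v\cup\{v\}.
\end{equation}
For each overloaded funnel $v$, choose an in-neighbour $y_v\notin X_v$ of $u_v$, and replace the arc $y_vu_v$ with the arc $y_vv$. The new arc is not in $D$, because $N^-(v)=K_v$. Let $D_1$ be the resulting digraph. By Claim~\ref{cl:disjoint}, $D_1[X_v]=D[X_v]$ for every funnel $v$.

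Let $B_1=B\cup\{u_v: v \text{ is a funnel}\}$ and $A_1=V(D)\setminus B_1$, and let $\hat{D}_1$ be the fold of $D_1$ along $(A_1,B_1)$. By Claim~\ref{cl:disjoint}, $W_v\subseteq A_1$ for every funnel $v$. Hence, in $\hat{D}_1$, the set $W_v$ is a biclique joined by digons to both $u_v$ and $v$, while $u_v$ and $v$ are not joined by a digon.

\begin{claim}\label{cl:foldbad}
The digraph $\hat{D}_1$ is bad.
\end{claim}
\begin{proofclaim}
\emph{Out-degrees.} Each vertex has the same out-degree in $D_1$ as in $D$, and the vertices of $B_1$ have in-degree at most $k+1$ in $D_1$. By Lemma~\ref{lem:fold}\ref{fold:a}, $\delplus(\hat{D}_1)\leq k+1$.

\emph{Dicolourings.} Suppose that $\phi$ is a $k$-dicolouring of $\hat{D}_1$. By Lemma~\ref{lem:fold}\ref{fold:b}, it is a dicolouring of $D_1$. On the other hand, $D$ has a directed cycle that is monochromatic under $\phi$.

Suppose that this cycle uses a replaced arc $y_vu_v$. The colour of $u_v$ does not appear on $W_v$, so by~\eqref{eq:overloaded} the next vertex of the cycle is $v$. We replace the subpath $y_vu_vv$ with the arc $y_vv$. No replaced arc ends at a funnel, so distinct subpaths of this kind share no arc. Doing all the replacements gives a monochromatic directed cycle of $D_1$, a contradiction.

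\emph{Exceptional sets.} Suppose that $O$ is an exceptional set of $\hat{D}_1$. Let $Z$ consist of all funnels $v$ together with their vertices $u_v$. We have $\hat{D}_1-Z=\hat{D}-Z$, so Claim~\ref{cl:funnel} shows that $O$ meets $Z$. Let $z\in O\cap\{u_v,v\}$, where $v$ is a funnel.

In $\hat{D}_1$, the vertex $z$ has at most $k+1$ out-neighbours. These include the $k-1$ vertices of $W_v$, and at least $k$ of them lie in $O$. Hence $|O\cap W_v|\geq k-2$. The set $X_v$ has $k+1$ vertices and is not a biclique of $\hat{D}_1$, so there is a vertex $t\in O\setminus X_v$.

We show that at least $k-2$ vertices of $W_v$ have an arc to $t$ in $\hat{D}_1$. This is clear if $O$ is a biclique. Otherwise $|O|=k+2$. Take $x\in O\cap W_v$ that is not on the triangle. Its out-neighbourhood in $\hat{D}_1$ is exactly $O\setminus\{x\}$, and so $W_v\subseteq O$. At least $k-2$ vertices of $W_v$ are not on the triangle, and each of them has an arc to $t$.

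Since $W_v\subseteq A_1$, these $k-2$ arcs belong to $D_1$. If $t$ is not a funnel, then they belong to $D$, contrary to Claim~\ref{cl:isolated}. If $t$ is a funnel, then it has at most one in-neighbour in $D_1$ outside $K_t$, and $K_t\cap W_v=\emptyset$ by Claim~\ref{cl:disjoint}. As $k-2>1$, this is again a contradiction.
\end{proofclaim}

Applying Theorem~\ref{thm:plus} to $\hat{D}_1$ completes the proof of Theorem~\ref{thm:tilde}. \qed

\section{The equivalences, and the case of $\delmin$}\label{sec:min}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
Statement~\ref{it:bk} says that no $\Delta$-counterexample exists. It therefore implies~\ref{it:plus} by Theorem~\ref{thm:plus}, and~\ref{it:tilde} by Theorem~\ref{thm:tilde}.

The step from~\ref{it:plus} to~\ref{it:min} is the one used in~\cite{hkpp}. Let $\delmin(D)\leq\Delta\leq\dic(D)$. Let $A$ be the set of vertices of out-degree at most $\Delta$, and let $B=V(D)\setminus A$. The vertices of $B$ have in-degree at most $\Delta$. By Lemma~\ref{lem:fold}, the fold $\hat{D}$ along $(A,B)$ satisfies $\delplus(\hat{D})\leq\Delta\leq\dic(\hat{D})$. By~\ref{it:plus} it has an exceptional set $O$, and by Lemma~\ref{lem:fold}\ref{fold:c} the digraph $D[O]$ is a $\Delta$-obstruction with parts $O\cap A$ and $O\cap B$.

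Conversely, let $G$ be a $\Delta$-counterexample, and let $D$ be the corresponding symmetric digraph. Then $\delplus(D)=\deltil(D)=\delmin(D)=\Delta\leq\dic(D)$ and $\bic(D)\leq\Delta-1$. In a symmetric digraph, the vertex set of a $\Delta$-exceptional subdigraph or of a $\Delta$-obstruction is a biclique of size at least $\Delta$. So $D$ contains neither, and it violates each of~\ref{it:plus}, \ref{it:tilde} and~\ref{it:min}.
\end{proof}

For the second corollary we need King's theorem~\cite{king}: a graph $G$ with $\omega(G)>\frac23(\Delta(G)+1)$ has an independent set meeting all its maximum cliques.

\begin{proof}[Proof of Corollary~\ref{cor:consequences}]
The first assertion follows from Corollary~\ref{cor:equiv} and Theorem~\ref{thm:chen}.

For the second, by Corollary~\ref{cor:equiv} it is enough to show that the case $\Delta=9$ of Conjecture~\ref{conj:bk} implies all the others. This is well known (see~\cite{cr}), and we recall the argument. Let $G$ be a $\Delta$-counterexample with $\Delta\geq 10$. Since $\Delta-1>\frac23(\Delta+1)$, King's theorem gives a maximal independent set $I$ meeting every clique of size $\Delta-1$; if there is no such clique, any maximal independent set will do. The graph $G-I$ has maximum degree at most $\Delta-1$, clique number at most $\Delta-2$, and chromatic number at least $\Delta-1$. By Brooks' Theorem its maximum degree is exactly $\Delta-1$, so it is a $(\Delta-1)$-counterexample. Repeating this yields a $9$-counterexample.
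\end{proof}

A $\Delta$-obstruction has at least $\Delta$ pairwise adjacent vertices, and it contains a biclique of size at least $\frac12(\Delta-1)$. Hence the two sufficient conditions for $\delmin$ given in~\cite{hkpp} are valid for every $\Delta\geq 9$ for which Conjecture~\ref{conj:bk} holds. Namely, for such $\Delta$, a digraph $D$ with $\delmin(D)\leq\Delta$ is $(\Delta-1)$-dicolourable whenever $\bic(D)<\frac12(\Delta-1)$ or its underlying graph has no clique of size $\Delta$.

\end{document}
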